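\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\om{\omega}
\newcommand\pa{\partial}
\newcommand\fa{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Kustin--Miller unprojection with one mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papadakis proved that, for perfect ideals $I\subset J$ of consecutive
codimensions in a Gorenstein local ring $S$, generators of
$\Hom(J,\om_{S/I})$ can be read off from a map between resolutions.
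We give a short proof, which also finds the relations and does not need
$J$ to be perfect. We then recover his three applications. Tom and Jerry
both come from a single explicit map of complexes.
\end{abstract}

\section{Introduction}

Unprojection (\cite{KM}, \cite{PR}) turns a pair of Gorenstein ideals
$I\subset J\subset S$ of codimensions $r$ and $r+1$ into a new Gorenstein
ideal of codimension $r+1$. To write down its equations one needs
generators of $\Hom(J,\om_{S/I})$. The main theorem of Papadakis
(\cite{P}, Theorem~3.2), conjectured by Reid, says that a construction of
Kustin and Miller with resolutions supplies them. Its principal
applications are the equations of the Tom and Jerry families (\cite{P},
Theorems~5.6 and~5.14). These families are widely used in the construction
of Fano 3-folds \cite{BKR}. Other accounts, such as \cite{PR}, \cite{BP},
\cite{C} and \cite{Pe}, refer to \cite{P} for these results, and we know
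of no other proof of the main theorem in its full generality.

The proof in \cite{P} expresses the proposed generators in terms of
auxiliary ones, builds from the coefficients an endomorphism of
$\om_{S/J}$, and shows by a second dualisation that this is invertible.
In Section~\ref{sec!hom} we calculate the module directly. It equals
$\Ext^r_S(J/I,S)$, and the dual of a mapping cone presents this $\Ext$
with exactly the proposed generators. No residue map, auxiliary generators
or second dualisation is needed.

The applications also become shorter. Section~\ref{sec!ci} treats the
case where $J$ is a complete intersection, and includes a direct proof
that the unprojection is Gorenstein. In Section~\ref{sec!tj} we write down
one map from a Pfaffian complex to a Koszul complex that covers both Tom
and Jerry. It replaces three steps carried out for each family in
\cite{P}: the primality of the generic ideal, a degree count, and a
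specialisation to a Segre variety. No result of \cite{P}, \cite{PR} or
\cite{KM} is assumed.

Several ingredients are old. Dualising a mapping cone is the basic device
of liaison \cite{PS}, and the cone we use already serves to resolve $J/I$
in the Kustin--Miller construction (see \cite{GN}, Section~4).
Lemma~\ref{lem!rep} is a standard change of rings formula, proved by the
argument familiar from Watts' theorem \cite{W}. In Theorem~\ref{thm!ci},
the proof of the Gorenstein property adapts Step~3 of the proof of
\cite{PR}, Theorem~1.5, and uses an exact sequence whose graded analogue is
in \cite{GN}, Theorem~4.1. The Tom and Jerry equations themselves are due
to Papadakis.

\section{Notation}

Rings are commutative and Noetherian, and modules are finitely generated.
Throughout, $S$ is a Gorenstein local ring, so grade and codimension of
ideals agree. Unmarked $\Hom$ and $\Ext$ are over $S$, and $*$ denotes
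$\Hom(-,S)$. An ideal $I$ of codimension $r$ is \emph{perfect} if $S/I$
has a free resolution of length $r$. We write $\pa$ for the differential
of a complex and $d$ for that of its dual.

\paragraph{Grade and duality}
We use two textbook facts.
\begin{enumerate}
\item[(A)] If an ideal of grade $n$ kills an $S$-module $X$, then
$\Ext^i(X,S)=0$ for $i<n$ (\cite{BH}, Section~1.2).
\item[(B)] A nonzero quotient ring $U$ of a Gorenstein local ring $B$ is
Cohen--Macaulay of codimension $c$ if and only if $\Ext^i_B(U,B)=0$ for
all $i\ne c$. In that case $\om_U=\Ext^c_B(U,B)$ is a maximal
Cohen--Macaulay $U$-module with endomorphism ring $U$, and $U$ is
Gorenstein if and only if $\om_U$ is cyclic (\cite{BH}, Section~3.3 and
Corollary~3.5.11).
\end{enumerate}

\paragraph{Pfaffians}
Let $A$ be an alternating $5\times5$ matrix over $S$. Let $A_i$ be $A$
without its $i$th row and column, and let $P$ be the row with entries
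$(-1)^{i+1}\Pf(A_i)$. If these entries generate a proper ideal $I$ of
codimension three, then by Buchsbaum and Eisenbud \cite{BE} the complex
\begin{equation}\label{eq!BE}
0\to S\xrightarrow{P^t}S^5\xrightarrow{A}S^5\xrightarrow{P}S
\end{equation}
is a resolution of $S/I$.

\section{Calculation of the $\Hom$ module}\label{sec!hom}

Let $I\subset J$ be ideals of $S$ of codimensions $r$ and $r+1$, with $I$
perfect. Put $R=S/I$ and $\om=\om_R=\Ext^r(R,S)$. Since $\om$ is maximal
Cohen--Macaulay over $R$, some $t\in J$ is $\om$-regular. For
$f\colon J\to\om$ and $y\in I$ we have $tf(y)=yf(t)=0$, so
\[
\Hom(J,\om)=\Hom(J/I,\om).
\]
We regard $\om$ as a submodule of this module, letting $\lambda\in\om$ act
by $y\mapsto y\lambda$.

Choose a free resolution $\mathbf L$ of $R$ of length $r$, a free
resolution $\mathbf M$ of $S/J$, and a map $\psi\colon\mathbf L\to\mathbf M$
lifting $R\to S/J$. Set
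\[
T=\im(M_r^*\to M_{r+1}^*)\ \subset\ Z=\ker(M_{r+1}^*\to M_{r+2}^*).
\]
The module $Z/T=\Ext^{r+1}(S/J,S)$ is killed by $J$, so $JZ\subset T$.
By (A), $T$ is the cokernel of $M_{r-1}^*\to M_r^*$. Hence $\psi^*$
induces a map
\[
\tau\colon T\to\om,\qquad \tau(d\varphi)=[\psi^*\varphi]
\quad\hbox{for }\varphi\in M_r^*.
\]
The \emph{Kustin--Miller homomorphism} of $e\in Z$ is
\[
k_e\colon J\to\om,\qquad k_e(t)=\tau(te).
\]

For an $R$-module $X$ write $D(X)=\Ext^r(X,S)$, so that $D(R)=\om$.
For $t\in X$ let $m_t\colon R\to X$ be the map $1\mapsto t$.

\begin{lemma}\label{lem!rep}
The map $\eta\colon D(X)\to\Hom(X,\om)$ given by
$\eta(\xi)(t)=D(m_t)\xi$ is an isomorphism.
\end{lemma}

\begin{proof}
It is natural in $X$ and bijective for $X=R^n$. Both sides are left exact
functors on $R$-modules, since $\Ext^{r-1}(-,S)$ vanishes on these by (A).
Apply them to a presentation $R^m\to R^n\to X\to0$.
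\end{proof}

\begin{theorem}\label{thm!main}
The map
\[
\om\oplus Z\to\Hom(J,\om),\qquad(\lambda,e)\mapsto\lambda+k_e
\]
is surjective, with kernel $N=\{(\tau y,-y):y\in T\}$.
\end{theorem}

If $J$ is perfect and $\mathbf M$ is minimal, then $Z=M_{r+1}^*$ is free,
say with basis $e_1,\dots,e_l$. So $\om$ and $k_{e_1},\dots,k_{e_l}$
generate $\Hom(J,\om)$. This is \cite{P}, Theorem~3.2.

\begin{proof}
Let $\mathbf C$ be the cone of $\psi$, with
\[
C_n=L_n\oplus M_{n+1},\qquad \pa(l,m)=(\pa l,\ \psi l-\pa m).
\]
Its only homology is $H_0(\mathbf C)=J/I$, and the projection
$\mathbf C\to\mathbf L$ induces the inclusion $i\colon J/I\to R$. As
$\mathbf C$ is a bounded below complex of free modules, it calculates
$\Ext(J/I,S)$. The dual differential is
$d(\lambda,\varphi)=(d\lambda+\psi^*\varphi,-d\varphi)$, and $L_{r+1}=0$.
Therefore
\[
D(J/I)=H^r(\mathbf C^*)=(\om\oplus Z)/N,
\]
and $D(i)$ is the injective map $\lambda\mapsto[\lambda,0]$.

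It remains to evaluate the isomorphism $\eta\colon D(J/I)\to\Hom(J/I,\om)$
on $\xi=[\lambda,e]$. For $t\in J$, the composite $m_t\circ i$ is
multiplication by $t$ on $J/I$. Thus
\[
D(i)\bigl(\eta(\xi)(t)\bigr)=D(m_t\circ i)\,\xi=[t\lambda,te]
=[t\lambda+\tau(te),0].
\]
Since $D(i)$ is injective, $\eta(\xi)=\lambda+k_e$.
\end{proof}

The companion criterion, \cite{P} Theorem~3.3, follows. Its statement uses
the identification $\Ext^r(T,S)=S/J$, which requires $r\ge1$.

\begin{cor}
Suppose that $r\ge1$, $J$ is perfect and $\mathbf M$ is minimal. For a
homomorphism $f\colon T\to\om$ put $f_e(t)=f(te)$. Then $\om$ and
$f_{e_1},\dots,f_{e_l}$ generate $\Hom(J,\om)$ if and only if
$\Ext^r(f,S)\colon S/I\to S/J$ is surjective.
\end{cor}

\begin{proof}
Both $e\mapsto f_e$ and $e\mapsto k_e$ induce maps from $Z/T=\om_{S/J}$ to
$\Hom(J,\om)/\om$, and the second is an isomorphism by
Theorem~\ref{thm!main}. By (B) there is $a\in S$ with $f_e-ak_e\in\om$
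for all $e$. By Nakayama's lemma, the generation statement holds exactly
when $a$ is a unit.

The map $e\mapsto f_e-ak_e$ extends $f-a\tau$ to the free module $Z$, so
$\Ext^r(f,S)=a\Ext^r(\tau,S)$. The complexes $M_0^*\to\dots\to M_r^*$ and
$\mathbf L^*$ resolve $T$ and $\om$, and $\psi^*$ lifts $\tau$. Hence
$\Ext^r(\tau,S)$ is the surjection $H_0(\psi)\colon S/I\to S/J$, and
$\Ext^r(f,S)$ is surjective exactly when $a$ is a unit.
\end{proof}

\section{Unprojection of a complete intersection}\label{sec!ci}

Now let $J$ be generated by a regular sequence $z_1,\dots,z_{r+1}$. Take
for $\mathbf M$ the Koszul complex: the exterior algebra on
$e_1,\dots,e_{r+1}$, with the graded derivation $\pa e_k=z_k$. We omit
wedge signs. The \emph{coordinates} of $\gamma\in M_r$ are the elements
$\gamma^k\in S$ defined by
\[
e_k\gamma=\gamma^k\,e_1\cdots e_{r+1}.
\]
If $Q_1,\dots,Q_r\in M_1$ are the rows of a matrix $Q$, then
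$(Q_1\cdots Q_r)^k$ is $(-1)^{k+1}$ times the minor of $Q$ omitting
column $k$.

Suppose also that $L_r=S$. Then $\om$ is cyclic, so $R$ is Gorenstein and
the surjection $L_r^*\to\om$ identifies $\om$ with $R$. Put $\fa=J/I$ and
$H=\Hom_R(\fa,R)$, and write $\id\in H$ for the inclusion. Dualising
$0\to\fa\to R\to S/J\to0$ over $R$ defines the residue map
\begin{equation}\label{eq!res}
0\to R\xrightarrow{1\mapsto\id}H\xrightarrow{\res}\Ext^1_R(S/J,R)\cong S/J\to0 .
\end{equation}

\begin{theorem}\label{thm!ci}
Let $g_1,\dots,g_{r+1}$ be the coordinates of $\psi_r(1)$, or those of
$-\psi_r(1)$. Then $z_k\mapsto g_k$ defines an element $s\in H$, the
module $H$ is generated by $\id$ and $s$, and $\res(s)$ is a unit.
Moreover
\[
U=S[Y]/(I,\ Yz_1-g_1,\dots,Yz_{r+1}-g_{r+1})
\]
is Gorenstein, of codimension $r+1$ in the polynomial ring $S[Y]$.
\end{theorem}

\begin{proof}
Identify $Z=M_{r+1}^*$ with $S$ by evaluation at $e_1\cdots e_{r+1}$. The
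$k$th coordinate $\varphi_k\in M_r^*$ satisfies $d\varphi_k=z_k$, so
$\tau(z_k)=\varphi_k(\psi_r(1))$. Thus $s$ is the Kustin--Miller
homomorphism of the generator $\pm1$ of $Z$. By Theorem~\ref{thm!main},
$\id$ and $s$ generate $H$, and by (\ref{eq!res}), $\res(s)$ is a unit.

Let $B=R[Y]$. The $B$-linear map $\sigma=Y\id-s\colon\fa[Y]\to B$ raises
the degree of every nonzero polynomial by one. So $U\ne0$ and the sequence
\[
0\to\fa[Y]\xrightarrow{\sigma}B\to U\to0
\]
is exact. Apply $\Hom_B(-,B)$. For $n\ge2$, flat base change and (B) give
\[
\Ext^n_B(U,B)=\Ext^{n-1}_R(\fa,R)[Y]=\Ext^n_R(S/J,R)[Y]=0.
\]
For $n=0,1$ we get the kernel and cokernel of the map $B\to H[Y]$ with
$1\mapsto Y\id-s$. The kernel is zero, again by leading coefficients. In
the cokernel $s=Y\id$, so $\id$ generates it. Apply (B) to the
localisations of the Gorenstein ring $B$ at the primes of $U$. This shows
that $U$ is Gorenstein of codimension one in $B$.
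\end{proof}

\begin{exa}
Let $I$ be generated by a regular sequence $\pa Q_1,\dots,\pa Q_r$, with
$Q_j\in M_1$. Take for $\mathbf L$ its Koszul complex, and for $\psi$ the
algebra map sending the $j$th generator to $Q_j$. Then
$\psi_r(1)=Q_1\cdots Q_r$, so the $g_k$ are the signed maximal minors of
$Q$. This is \cite{P}, Theorem~4.3.
\end{exa}

\section{Tom \& Jerry}\label{sec!tj}

In this section $J=(z_1,\dots,z_4)$ is generated by a regular sequence and
$\mathbf M$ is its Koszul complex.

\subsection{Fundamental calculation}

Write an alternating $5\times5$ matrix by its upper triangle as
\begin{equation}\label{eq!A}
A=\begin{pmatrix}
.&w_3&-w_2&u_1&v_1\\
&.&w_1&u_2&v_2\\
&&.&u_3&v_3\\
&&&.&x\\
&&&&.
\end{pmatrix}.
\end{equation}
We use dot and cross products of triples, always keeping the order of the
factors. For instance $(\alpha\times\beta)_1=\alpha_2\beta_3-\alpha_3\beta_2$.
Put
\[
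m=u\times v,\qquad p=xw-m.
\]
The signed Pfaffians of $A$ are $p_1,p_2,p_3,-v\cdot w,u\cdot w$. Let
$\mathbf L$ be the complex (\ref{eq!BE}), with bases $E_1,\dots,E_5$ of
$L_1$, $F_1,\dots,F_5$ of $L_2$ and $G$ of $L_3$. With $E=(E_1,E_2,E_3)$
and $F=(F_1,F_2,F_3)$, its differential is
\begin{gather*}
\pa E=p,\qquad \pa E_4=-v\cdot w,\qquad \pa E_5=u\cdot w,\\
\pa F=w\times E-uE_4-vE_5,\qquad \pa F_4=u\cdot E-xE_5,\qquad
\pa F_5=v\cdot E+xE_4,\\
\pa G=p\cdot F-(v\cdot w)F_4+(u\cdot w)F_5 .
\end{gather*}

For $\alpha\in M_1^3$ put
$\alpha^\sharp=(\alpha_2\alpha_3,\alpha_3\alpha_1,\alpha_1\alpha_2)$.
For $\alpha,\beta\in M_1^3$, anticommutativity gives
$\alpha\times\beta=\beta\times\alpha$, and the Leibniz rule gives
\begin{equation}\label{eq!leib}
\begin{aligned}
\pa(\alpha^\sharp)&=\pa\alpha\times\alpha,&\quad
\pa(\alpha\times\beta)&=\pa\alpha\times\beta-\alpha\times\pa\beta,\\
\pa(\alpha_1\alpha_2\alpha_3)&=\pa\alpha\cdot\alpha^\sharp,&\quad
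\pa(\alpha\cdot\beta^\sharp)&=\pa\alpha\cdot\beta^\sharp
 +\pa\beta\cdot(\alpha\times\beta).
\end{aligned}
\end{equation}

Suppose given $W,\Pi\in M_1^3$ with $\pa W=w$ and $\pa\Pi=m$. Define
$Q_1,Q_2,Q_3\in M_1$ and $\Gamma\in M_3$ by
\[
(Q_1,-Q_2,Q_3)=xW-\Pi,\qquad
\Gamma=x^2W_1W_2W_3-x\,\Pi\cdot W^\sharp+W\cdot\Pi^\sharp .
\]
The sign of $Q_2$ is chosen to agree with \cite{P}. Multiplying out gives
\begin{equation}\label{eq!cramer}
Q_1Q_2Q_3=-x\Gamma+\Pi_1\Pi_2\Pi_3 .
\end{equation}

\begin{lemma}\label{lem!map}
Suppose that $\mu,\nu\in M_2$ and $\rho\in M_3^3$ satisfy
\begin{equation}\label{eq!data}
\pa\mu=u\cdot\Pi,\qquad\pa\nu=v\cdot\Pi,\qquad
\pa\rho=\Pi^\sharp+u\nu-v\mu .
\end{equation}
Then there is a map of complexes $\psi\colon\mathbf L\to\mathbf M$ with
$\psi_0=\id_S$ and $\psi G=\Gamma-w\cdot\rho$.
\end{lemma}

\begin{proof}
On the other basis elements set
\begin{align*}
\psi E&=xW-\Pi,&\psi E_4&=-v\cdot W,&\psi E_5&=u\cdot W,\\
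\psi F&=xW^\sharp-W\times\Pi,&\psi F_4&=-\mu,&\psi F_5&=-\nu .
\end{align*}
The equality $\pa\psi=\psi\pa$ is immediate on $E$, $E_4$, $E_5$, $F_4$
and $F_5$. By (\ref{eq!leib}) and the identity
$W\times(u\times v)=u(v\cdot W)-v(u\cdot W)$,
\[
\pa\psi F=w\times(xW-\Pi)+W\times m=\psi\pa F .
\]
Finally, by (\ref{eq!leib}) and (\ref{eq!data}),
\begin{align*}
\pa\psi G&=x^2w\cdot W^\sharp-x\bigl(m\cdot W^\sharp+w\cdot(W\times\Pi)\bigr)\\
&\qquad+w\cdot\Pi^\sharp+m\cdot(W\times\Pi)-w\cdot\pa\rho\\
&=p\cdot(xW^\sharp-W\times\Pi)+(v\cdot w)\mu-(u\cdot w)\nu
=\psi\pa G.\qedhere
\end{align*}
\end{proof}

\subsection{Tom}

A \emph{Tom matrix} is an alternating $5\times5$ matrix with first row
$(0,x_1,\dots,x_4)$ and entries $a_{ij}=\sum_ka_{ij}^kz_k$ for
$2\le i<j\le5$, where $x_i,a_{ij}^k\in S$. Put
$\alpha_{ij}=\sum_ka_{ij}^ke_k$ and
\begin{align*}
Q_1&=x_2\alpha_{45}-x_3\alpha_{35}+x_4\alpha_{34},\\
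Q_2&=x_1\alpha_{45}-x_3\alpha_{25}+x_4\alpha_{24},\\
Q_3&=x_1\alpha_{35}-x_2\alpha_{25}+x_4\alpha_{23}.
\end{align*}
Papadakis defines $g_1,\dots,g_4$ as the coordinates of $Q_1Q_2Q_3/x_4$.
The division is performed over $\Z$ with the $x_i$ and $a_{ij}^k$ as
indeterminates, and the result is then evaluated in $S$. The proof below
also shows that the division is possible.

\begin{theorem}[\cite{P}, Theorem~5.6]
Assume that the Pfaffians of a Tom matrix generate an ideal $I$ of
codimension three. Then $z_k\mapsto g_k$ defines a homomorphism
$J/I\to S/I$ whose residue is a unit, and
$S[Y]/(I,Yz_1-g_1,\dots,Yz_4-g_4)$ is Gorenstein of codimension four.
\end{theorem}

\begin{proof}
Order the rows and columns as $2,3,4,1,5$. The matrix becomes (\ref{eq!A})
with $x=x_4$, $u=-(x_1,x_2,x_3)$, $v=\pa V$ and $w=\pa W$, where
\[
V=(\alpha_{25},\alpha_{35},\alpha_{45}),\qquad
W=(\alpha_{34},-\alpha_{24},\alpha_{23}).
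\]
Take $\Pi=u\times V$, so that $xW-\Pi=(Q_1,-Q_2,Q_3)$. We have
\[
u\cdot\Pi=0,\qquad v\cdot\Pi=-u\cdot(v\times V)=-\pa(u\cdot V^\sharp).
\]
Also
\[
\Pi_2\Pi_3=(u_3V_1-u_1V_3)(u_1V_2-u_2V_1)=u_1(u\cdot V^\sharp),
\]
and by cyclic symmetry $\Pi^\sharp=u\,(u\cdot V^\sharp)$. So
(\ref{eq!data}) holds with $\mu=0$, $\nu=-u\cdot V^\sharp$ and $\rho=0$,
and Lemma~\ref{lem!map} gives $\psi G=\Gamma$.

The matrix of $V\mapsto u\times V$ has determinant zero, so
$\Pi_1\Pi_2\Pi_3=0$. Hence (\ref{eq!cramer}) is the polynomial identity
$Q_1Q_2Q_3=-x_4\Gamma$. The $g_k$ are therefore the coordinates of
$-\psi G$, and Theorem~\ref{thm!ci} applies.
\end{proof}

\subsection{Jerry}

A \emph{Jerry matrix} is a matrix (\ref{eq!A}) with
\[
x=x_3,\qquad u=(a_2,b_2,x_1),\qquad v=(a_3,b_3,x_2),\qquad w=(b_1,-a_1,c),
\]
where $x_i\in S$, $a_i=\sum_ka_i^kz_k$, $b_i=\sum_kb_i^kz_k$ and
$c=\sum_kc^kz_k$. Let $\alpha_i,\beta_i,\kappa\in M_1$ be the same three
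sums with $e_k$ in place of $z_k$, and put
\begin{align*}
Q_1&=x_3\beta_1-x_2\beta_2+x_1\beta_3,\\
Q_2&=x_3\alpha_1-x_2\alpha_2+x_1\alpha_3,\\
Q_3&=x_3\kappa-a_2\beta_3+a_3\beta_2 .
\end{align*}
Working over $\Z$ with $x_i,z_k,a_i^k,b_i^k,c^k$ as indeterminates,
Papadakis writes
\begin{equation}\label{eq!KK}
Q_1Q_2Q_3=x_3K+(a_2x_2-a_3x_1)K',
\end{equation}
with $K'$ independent of $x_3$. He defines $g_1,\dots,g_4$ as the
coordinates of $K+a_1K'$. Setting $x_3=0$ shows that the decomposition
(\ref{eq!KK}) is unique, and the proof below exhibits it.

\begin{theorem}[\cite{P}, Theorem~5.14]
Assume that the Pfaffians of a Jerry matrix generate an ideal $I$ of
codimension three. Then $z_k\mapsto g_k$ defines a homomorphism
$J/I\to S/I$ whose residue is a unit, and
$S[Y]/(I,Yz_1-g_1,\dots,Yz_4-g_4)$ is Gorenstein of codimension four.
\end{theorem}

\begin{proof}
Take $W=(\beta_1,-\alpha_1,\kappa)$ and
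\[
\Pi=(x_2\beta_2-x_1\beta_3,\ \ x_1\alpha_3-x_2\alpha_2,\ \
a_2\beta_3-a_3\beta_2).
\]
Then $\pa W=w$, $\pa\Pi=m$ and $xW-\Pi=(Q_1,-Q_2,Q_3)$. Since
$m_2=a_3x_1-a_2x_2$, we have
\[
u\cdot\Pi=b_2\Pi_2-m_2\beta_2=\pa(\beta_2\Pi_2),\qquad
v\cdot\Pi=b_3\Pi_2-m_2\beta_3=\pa(\beta_3\Pi_2).
\]
So put $\mu=\beta_2\Pi_2$, $\nu=\beta_3\Pi_2$ and
$\Delta=\beta_2\beta_3\Pi_2$. From
\[
u\beta_3-v\beta_2=\bigl(\Pi_3,\ \pa(\beta_2\beta_3),\ -\Pi_1\bigr),
\qquad\Pi_3\Pi_1=m_2\beta_2\beta_3
\]
we get
\[
\Pi^\sharp+u\nu-v\mu=\Pi^\sharp+(u\beta_3-v\beta_2)\Pi_2=(0,\pa\Delta,0).
\]
Thus (\ref{eq!data}) holds with $\rho=(0,\Delta,0)$, and
Lemma~\ref{lem!map} gives $\psi G=\Gamma+a_1\Delta$.

Since $\Pi_1\Pi_2\Pi_3=\Pi_3\Pi_1\Pi_2=m_2\Delta$, the polynomial identity
(\ref{eq!cramer}) is (\ref{eq!KK}) with $K=-\Gamma$ and $K'=-\Delta$.
Again the $g_k$ are the coordinates of $-\psi G$, and
Theorem~\ref{thm!ci} applies.
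\end{proof}

\section{Final comments}

\begin{rem}
The last remark of \cite{P} points out that its main theorem does not
apply to unprojections of Types II and IV, where $S/J$ is not
Cohen--Macaulay. Theorem~\ref{thm!main} has no such restriction. It
calculates the module $\Hom(J,\om)$ only, and says nothing about
relations of higher degree among the unprojection variables. For Type
$\mathrm{II}_1$, explicit linear relations were found in \cite{P2}, also
by writing down a map of complexes in exterior algebra.
\end{rem}

\begin{rem}
Lemma~\ref{lem!map} applies to every matrix (\ref{eq!A}) for which the
entries of $w$ and $u\times v$ lie in $J$. Indeed, $u\cdot\Pi$ and
$v\cdot\Pi$ are cycles, so $\mu$ and $\nu$ exist by exactness of
$\mathbf M$. Then
\[
\pa(\Pi^\sharp+u\nu-v\mu)=(u\times v)\times\Pi+u(v\cdot\Pi)-v(u\cdot\Pi)=0,
\]
so $\rho$ exists too. When the Pfaffian ideal has codimension three, the
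coordinates of $\Gamma-w\cdot\rho$ give the unprojection equations.
\end{rem}

\end{document}
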